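\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_{\ell}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\bs}{\mathrm{b}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Torsion cohomology of Kottwitz's ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
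\keywords{Shimura variety, torsion cohomology, Hodge--Tate period map}
\subjclass[2020]{11F75, 11G18, 14G35}

\begin{abstract}
We study the cohomology with finite coefficients of the ball quotients attached to a division algebra of degree $n$ over an imaginary quadratic field. Under a condition on the local invariants of the algebra, we prove that only Eisenstein systems of Hecke eigenvalues occur, at every level, in a range of degrees whose length can be about $\sqrt{2n}$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $B$ be a central division algebra of degree $n$ over an imaginary quadratic field $E$, equipped with an involution of the second kind. Let $G$ be an associated group of unitary similitudes, of signature $(1,n-1)$. Its Shimura varieties $Sh_K$, studied by Kottwitz in \cite{Ko3}, are compact quotients of the ball of dimension $n-1$. Clozel proved, under a hypothesis on the ramification of $B$, that their rational cohomology below the middle degree is spanned on each component by powers of the K\"ahler class \cite{Cl2}. Our aim is to prove a counterpart of this theorem for torsion classes (Theorem \ref{thm:main}).

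With finite coefficients one cannot ask for vanishing, since the finite congruence quotients of the lattice contribute classes of their own. Clozel's theorem has an equivalent form which does make sense for all coefficients: below the middle degree, $G^{\der}(\Q_q)$ acts trivially on the cohomology of the tower, for one or for all of the primes $q$ at which $G$ is split. In other words, the Hecke eigenvalues are \emph{Eisenstein}, by which we mean that they are those of one-dimensional representations. In characteristic $0$ this is an instance of Arthur's conjectures, and Emerton and Gee have discussed the expectation that these conjectures have analogues modulo $\ell$ \cite{E-G}. Clozel's proof uses the trace formula, and gives no information on torsion.

Much is now known about torsion classes outside the middle degree. See Lan--Suh \cite{L-S}, Caraiani--Scholze \cite{C-S}, Boyer \cite{Bo}, Koshikawa \cite{Kos}, Hamann--Lee \cite{H-L} and Daniels--van Hoften--Kim--Zhang \cite{DHKZ}, and for recent developments \cite{CHZ,AHTW}. The result closest to ours is Boyer's. For ball quotients of Kottwitz's type it shows that the Satake parameters at $q$ of a class of degree $i\le n-1$ contain a geometric progression of ratio $q$ and length $n-i$. To be Eisenstein, they have to form a progression of length $n$. An argument which does not see the ramification of $B$ cannot close this gap, because the ball quotients attached to hermitian forms over a field carry theta classes, which are not Eisenstein, already in degree $1$ \cite{Ka}.

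This leaves the question whether the ramification of $B$ constrains the torsion cohomology as it does the rational cohomology. In particular, given $k$, is there a tower of ball quotients whose cohomology is Eisenstein up to degree $k$, for all levels and all finite fields of coefficients? We show that there is. Our theorem does not reach the middle degree, and it requires a condition on a local invariant of $B$.

\medskip

We now describe the sections in turn. In \S\ref{sec:background} we fix notation and state the results that we use on the Hodge--Tate period map $\pi$, on the sheaf formed by the cohomology of the Igusa varieties, and on the basic locus. In \S\ref{sec:lefschetz} we show that, in low degrees, a cohomology class is determined by its restriction to the preimage under $\pi$ of certain Schubert varieties. In \S\ref{sec:unipotent} we find unipotent elements which fix such a Schubert variety pointwise and act trivially on the cohomology of the fibers above it. This is done in two situations: on the ball quotient, at a prime $p$ where $B$ is ramified, and on a Shimura variety of signature $(s,n-s)$, at a prime $q$ where the algebra is split.

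Neither of these says anything about the ball quotient at $q$. The link is made in \S\ref{sec:basic}, where the cohomology of each of the two varieties is compared with that of the definite unitary group which uniformizes its basic locus at $p$. In \S\ref{sec:main} we choose the second variety so that the two definite groups coincide, and obtain the following.

\begin{thm*}
(Theorem \ref{thm:main}) Let $p$ be an odd prime which splits in $E$, and let $a/n$ be the invariant of $B$ at one of the two places above $p$. Put $m=\gcd(a,n)$ and $m'=\gcd(a+1,n)$, and assume that $m\ge3$. Let $q\neq p$ be an odd prime which splits in $E$ and above which $B$ is split. Let $\Lambda$ be a finite abelian group of order prime to $pq$. Then for every level $K^q$ and every
\[
i\le\min(2m-2,\ m'-2),
\]
the group $G^{\der}(\Q_q)\simeq SL_n(\Q_q)$ acts trivially on $\varinjlim_{K_q}H^i(Sh_{K^qK_q},\Lambda)$.
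\end{thm*}

For example, if $n=m(2m+1)$ and $a=2m$, the range is $i\le 2m-2$. The restriction on the coefficients at $p$ disappears when two primes are available.

\begin{cor*}
(Corollaries \ref{cor:hecke}, \ref{cor:examples}) For every $m\ge3$ and every $E$ there is a tower of ball quotients $Sh_K$ as above, with $n=m(2m+1)$, such that every system of Hecke eigenvalues in $H^i(Sh_K,\Fbar)$ is Eisenstein, for every neat level $K$, every prime $\ell$ and every $i\le 2m-2$.
\end{cor*}

Several ideas in the proof come from earlier work. The affineness of $\pi$ is due to Scholze \cite{Sc1}, and was used together with Artin vanishing in \cite{C-S}, and with Schubert cells in \cite{CGJ}. That the automorphism group of a $p$-divisible group acts on the cohomology of an Igusa variety through its group of components is also found in \cite{C-S}. We use it in the form given to it in \cite{F-S,DHKZ}. Relating two Shimura varieties through their reductions at $p$ is the method of Xiao--Zhu \cite{X-Z} and of van Hoften--Sempliner \cite{vH-S}. For $SL_n$ over $\Q$, in the stable range, triviality of the action on completed homology was proved by Calegari and Emerton \cite{C-E}, by different means.

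\medskip

Some problems remain. (i) Find the exact Eisenstein range for an arbitrary invariant $a/n$. (ii) Treat the action at the primes $q$ excluded above, in particular at $q=\ell$. (iii) Extend the theorem to CM fields.

\section{Background}\label{sec:background}

\subsection{The Shimura varieties}

\subsubsection{The data}\label{sss:data}

Let $E\subset\overline{\Q}\subset\mathbb{C}$ be an imaginary quadratic field. Let $B$ be a central division algebra over $E$ of dimension $n^2$, with a positive involution $*$ of the second kind. Let $V$ be a left $B$-module of rank one, with a non-degenerate alternating $\Q$-valued form satisfying $\langle bx,y\rangle=\langle x,b^*y\rangle$. The algebra $\End_B(V)\simeq B^{\mathrm{op}}$ carries the adjoint involution $\dagger$, and we let $G$ be the group over $\Q$ given by
\[
G(R)=\{g\in\End_B(V)\otimes_{\Q}R\mid gg^\dagger\in R^\times\}.
\]
Put $T=G/G^{\der}$. We complete these data to a PEL datum as in \cite{Ko2,Ko3}. The associated moduli problem classifies abelian varieties $A$ of dimension $n^2$ with an action of $B$ up to isogeny. We say that the signature is $(s,n-s)$ if the subspace of $\mathrm{Lie}(A)$ on which $E$ acts through $E\subset\mathbb{C}$ has dimension $ns$. We always assume that $0<s<n$.

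For a neat level $K\subset G(\A_f)$ the Shimura variety $Sh_K$ is smooth and projective, of dimension
\[
N=s(n-s).
\]
Since $E$ is quadratic, $G$ satisfies the Hasse principle, and $Sh_K$ is the whole moduli space (\cite{Ko2}, \S\S7--8). We write $H^i(Sh_K,\Lambda)$ for the cohomology of $Sh_K(\mathbb{C})$. For finite $\Lambda$ we identify it with geometric \'etale cohomology, algebraic or rigid analytic.

Fix a self-dual $\Z$-lattice in $V$. If $p$ is an odd prime, a compact open subgroup $K^p\subset G(\A_f^p)$ is called \emph{small} if it preserves this lattice and acts trivially on it modulo $4$.

\subsubsection{Local invariants}\label{sss:hasse}

Central simple algebras of degree $n$ over $E$ with an involution of the second kind are classified by $H^1(\Q,G^{\mathrm{ad}})$. We use two facts about them.

First, two such algebras with involution are isomorphic if they are isomorphic at every place of $\Q$ (\cite{P-R}, Theorem 6.22). At a prime which splits as $w\overline w$, the local class is determined by the invariant $\inv_w=-\inv_{\overline w}$ of the algebra.

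Second, suppose that the local classes of one such algebra are modified at finitely many places. If $n$ is odd, the new collection is again global. If $n$ is even, each local class has a parity, and the new collection is global if and only if an even number of parities have changed. At a split prime the parity is that of $n\cdot\inv_w$. At infinity it is that of $s$, up to a constant. At an inert prime there are two local classes, of opposite parities. See \cite{Ko1}, Proposition 2.6, and \cite{Cl1}, \S2. A division algebra with an involution of signature $(s,n-s)$ always arises as $(\End_B(V),\dagger)$ for data as in \S\ref{sss:data} of that signature, \emph{cf.} \cite{Ko3}, \S1.

\subsubsection{Two lemmas}

\begin{lem}\label{lem:trivial}
Let $D$ be a central division algebra over $\Q_p$ and let $m\ge2$. Let $M$ be an abelian group of finite exponent prime to $p$, with a smooth action of $SL_m(D)$. Suppose that $u-1$ is nilpotent on $M$ for some unipotent element $u\neq1$. Then the action is trivial. In particular, it is trivial if an open subgroup acts trivially, or if $M$ is a finite successive extension of trivial modules.
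\end{lem}

\begin{proof}
Every element of $M$ is fixed by some $u^{p^t}$. The operator $1+u+\dots+u^{p^t-1}$ is the sum of $p^t$ and a nilpotent operator, hence is invertible. It follows that $u$ acts trivially. A normal subgroup of $SL_m(D)$ which is not central is the whole group (\cite{P-R}, \S7.2).
\end{proof}

\begin{lem}\label{lem:character}
Every smooth character $\chi_p:T(\Q_p)\to\Fbar^\times$ is the component at $p$ of a smooth character $\chi:T(\Q)\backslash T(\A_f)\to\Fbar^\times$.
\end{lem}

\begin{proof}
The character $\chi_p$ has finite order. By Chevalley's theorem on $p$-units \cite{Ch}, there is a compact open $U^p\subset T(\A_f^p)$ such that $T(\Q)\cap T(\Q_p)U^p$ lies in $\ker\chi_p$. Thus $\chi_p$ extends to a character of $T(\Q)T(\Q_p)U^p$ which is trivial on $T(\Q)U^p$. It extends further to $T(\A_f)$ because $\Fbar^\times$ is divisible.
\end{proof}

\subsection{Vector bundles on the Fargues--Fontaine curve}

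From here to the end of \S\ref{sec:basic}, $p$ is an arbitrary odd prime which splits in $E$, $C=\mathbb{C}_p$, and $\Lambda$ is a finite field of characteristic $\ell\neq p$. Cohomology has coefficients in $\Lambda$ unless others are indicated.

\subsubsection{Slopes}

Consider a vector bundle $\cE$ on the Fargues--Fontaine curve of a complete algebraically closed extension of $C$. Let the graded pieces of its Harder--Narasimhan filtration have ranks $n_i$ and degrees $e_i$, in order of decreasing slope. Put
\[
\delta(\cE)=\sum_{i<j}(n_je_i-n_ie_j).
\]
This is the number usually written $\langle2\rho,\nu_b\rangle$.

\begin{lem}\label{lem:slopes}
(i) If $\cE$ has rank $n$ and degree $e$ and is not semistable, then $\delta(\cE)\ge\gcd(e,n)$.

(ii) Suppose that an endomorphism $\nu$ factors as $\cE\to\cT\to\cS\to\cE$, where every slope of $\cS$ is larger than every slope of $\cT$. Then $\nu$ induces $0$ on the graded pieces of the Harder--Narasimhan filtration of $\cE$.
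\end{lem}

\begin{proof}
(i) All the terms in $\delta(\cE)$ are positive. Those with $i=1$ add up to $ne_1-n_1e$, which is a multiple of $\gcd(e,n)$.

(ii) Let $\lambda_0$ be the largest slope of $\cT$. If $\lambda>\lambda_0$ then $\nu$ kills $\cE^{\ge\lambda}$. If $\lambda\le\lambda_0$ then $\nu(\cE)\subset\cE^{>\lambda}$.
\end{proof}

\subsubsection{Newton strata}\label{sss:newton}

Let $\infty$ be the point of the curve given by $C$, and let $\cF$ be a semistable bundle of rank $n$. Let $\Gr$ be the Grassmannian of $s$-dimensional subspaces of $\cF(\infty)/\cF$, regarded as an adic space over $C$, of dimension $N$. A geometric point $y$ of $\Gr$, with subspace $W_y$, defines a modification
\[
\cF\subset\cF_y\subset\cF(\infty),\qquad \cF_y/\cF=W_y.
\]
The set $\Gr_j=\{y\mid\delta(\cF_y)\ge j\}$ is closed, stable under generalization, and of dimension at most $N-j$ (\cite{C-S}, Corollary 3.5.9 and Proposition 4.2.23, and \cite{CFS}, \S5). Consequently, for every \'etale sheaf $\mathcal{H}$ of $\Lambda$-modules,
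\begin{equation}\label{eq:cd}
H^t(\Gr_j,\mathcal{H})=0\qquad\text{for }t>2(N-j).
\end{equation}
Indeed, the bound on the dimension holds over every extension of $C$. At a rank one point of $\Gr_j$, the transcendence degree of the residue extension and the rational rank of the extension of value groups therefore add up to at most $N-j$. This sum bounds the $\ell$-cohomological dimension of the point (\cite{Be}, Theorem 2.5.1), and \cite{Sc2}, Proposition 21.11, gives (\ref{eq:cd}).

\subsection{The Hodge--Tate period map}

\subsubsection{The flag variety}\label{sss:flag}

Fix an embedding $\overline{\Q}\subset C$, and let $w$ be the place of $E$ which it induces. Then $V\otimes\Q_p=V_w\oplus V_{\overline w}$ is a sum of two isotropic subspaces in duality, and
\[
G(\Q_p)=\Aut_{B_w}(V_w)\times\Q_p^\times.
\]
Write $B_w\simeq M_m(D)$ with $D$ a division algebra, of degree $d=n/m$.

Let $K^p$ be small. We denote by $X_K$ the adic space over $C$ of $Sh_K$, $K=K^pK_p$, and by $X_\infty$ the perfectoid limit over $K_p$. We shall only use groups $K_p$ which are pro-$p$, so that
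\[
H^i(X_K)=H^i(X_\infty)^{K_p},\qquad H^i(X_\infty)=\varinjlim_{K_p}H^i(X_K).
\]
The Hodge--Tate filtration $\mathrm{Lie}(A)(1)\subset V_p(A)\otimes C$ defines a $G(\Q_p)$-equivariant map $\pi:X_\infty\to\Fl$ (\cite{Sc1}, and \cite{C-S}, Theorem 2.1.3). A point $y$ of $\Fl$ is determined by the $w$-part $H_y\subset V_w\otimes C$ of this filtration, which is a $B_w\otimes C$-submodule of dimension $ns$.

On the Fargues--Fontaine curve, $B_w\otimes\mathcal{O}$ is the algebra of endomorphisms of a semistable bundle of rank $n$. By Morita equivalence, $V_w\otimes\mathcal{O}$ corresponds to a semistable bundle $\cE_0$ of rank $n$, with $\Aut(\cE_0)=\Aut_{B_w}(V_w)$. It is a sum of $m$ copies of a stable bundle of rank $d$, and its direct summands correspond to the $B_w$-submodules of $V_w$. We have
\begin{equation}\label{eq:degree}
\deg\cE_0\equiv\epsilon\, n\cdot\inv_w(B)\pmod n,
\end{equation}
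where $\epsilon=\pm1$ is a sign which depends only on conventions. The same equivalence takes $H_y$ to an $s$-dimensional subspace $W_y$, and identifies $\Fl$ with the Grassmannian of \S\ref{sss:newton} for $\cF=\cE_0$. We write $\cE_y$ for the modification at $y$. Together with a fixed line bundle, which accounts for the similitude factor, $\cE_y$ is the image of $y$ under the Beauville--Laszlo map $\Fl\to\mathrm{Bun}_G$.

\subsubsection{Affinoids}

For a $\Q_p$-subspace $R\subset V_w$ of codimension $ns$, not necessarily stable under $B_w$, let
\[
\Fl_R=\{y\mid H_y\text{ is a complement to }R\otimes C\}.
\]
We call such a Zariski open subset of $\Fl$ a \emph{chart}.

\begin{prop}\label{prop:affinoid}
(Scholze) Let $O$ be the intersection of finitely many charts, at least one. Then $\pi^{-1}(O)$ is an increasing union of quasi-compact open sets $A_t$, whose closures lie in $\pi^{-1}(O)$, and each of which is the preimage of an open affinoid in some $X_K$.
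\end{prop}

\begin{proof}
Since $X_K$ is separated, we may assume that $O=\Fl_R$. Let $R^\perp\subset V_{\overline w}$ be the annihilator of $R$. Then $\pi^{-1}(O)$ is the locus where the Hodge--Tate filtration is transversal to the rational Lagrangian $R\oplus R^\perp$. In the Lagrangian Grassmannian of $V\otimes\Q_p$ this condition defines an affine space. It is exhausted by polydiscs, each of which is a $GSp(V)(\Q_p)$-translate of the unit polydisc in the standard big cell. By \cite{Sc1}, Theorem III.3.18, the preimage of such a polydisc comes from an affinoid in the minimal compactification of a Siegel variety of finite level. We pull these affinoids back by the finite maps from the $X_K$.
\end{proof}

\subsubsection{The fibers}

Our Shimura varieties are compact and of Hodge type. The construction of the Igusa stack in \cite{DHKZ} (Theorem I and \S8) shows that $R\pi_*\Lambda$, with its $G(\Q_p)$-equivariant structure, is the pull-back under the Beauville--Laszlo map of a perverse sheaf on an open substack of $\mathrm{Bun}_G$. No hypothesis of good reduction at $p$ is made there. We need the following two consequences.

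\begin{prop}\label{prop:fibers}
Let $y$ be a geometric point of $\Fl$.

(i) The stalk $(R^j\pi_*\Lambda)_y$ vanishes for $j>\delta(\cE_y)$.

(ii) Suppose that $u\in G^{\der}(\Q_p)$ fixes $y$, and induces the identity on the graded pieces of the Harder--Narasimhan filtration of $\cE_y$. Then $u$ acts trivially on $(R^j\pi_*\Lambda)_y$ for all $j$.
\end{prop}

\begin{proof}
Part (i) is one half of the definition of perversity. For (ii), the automorphism group of a point of $\mathrm{Bun}_G$ acts on the stalks of \'etale sheaves through its quotient $G_b(\Q_p)$, which is the automorphism group of the associated graded bundle (\cite{F-S}, Propositions III.5.1 and V.2.2).
\end{proof}

Geometrically, the stalk at $y$ is the cohomology of an Igusa variety, which is affine of dimension $\delta(\cE_y)$.

\subsection{The basic locus}\label{ss:uniformization}

Let $\Fl^{\bs}\subset\Fl$ be the open set where $\cE_y$ is semistable, and $X_K^{\bs}\subset X_K$ the image of $\pi^{-1}(\Fl^{\bs})$. Let $\cE_1$ be the semistable bundle of rank $n$ and degree $\deg\cE_0+s$. Let $\Fl'$ be the Grassmannian of modifications $\cE_1(-\infty)\subset\cE'\subset\cE_1$ for which $\cE_1/\cE'$ has length $s$. It also has dimension $N$. Let $\Omega\subset\Fl'$ be the admissible locus, where $\cE'$ is semistable, that is, isomorphic to $\cE_0$.

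The Rapoport--Zink space $\mathcal{M}_\infty$ of infinite level is a pro-\'etale $G(\Q_p)$-torsor over $\Omega$, and the spaces $\mathcal{M}_{K_p}=\mathcal{M}_\infty/K_p$ are \'etale covers of $\Omega$ (\cite{S-W}, Lectures 23 and 24). The group $J=\Aut(\cE_1)\times\Q_p^\times$ acts on all of them, commuting with $G(\Q_p)$.

Let $A$ be the abelian variety at a basic point of the special fiber. Let $I$ be the group of similitudes of the algebra $\End_B^0(A)$ with its Rosati involution. This is a central simple algebra of degree $n$ over $E$, and the involution is positive. At every finite prime other than $p$ the pair is isomorphic to $(\End_B(V),\dagger)$, and at $w$ the algebra is $\End(\cE_1)$. Thus $I(\Q_p)=J$ and $I(\A_f^p)\simeq G(\A_f^p)$. The uniformization theorem (\cite{R-Z}, Theorems 6.30 and 6.36) gives isomorphisms
\begin{equation}\label{eq:uniformization}
X_K^{\bs}\simeq I(\Q)\backslash\bigl(\mathcal{M}_{K_p}\times I(\A_f^p)/K^p\bigr),
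\end{equation}
compatible with the action of $G(\A_f)$ on the tower. The action of $I(\Q)$ is free and properly discontinuous. There is only one isogeny class, since $G$ satisfies the Hasse principle.

\section{A Lefschetz theorem for the Hodge--Tate period map}\label{sec:lefschetz}

\subsection{Duality}

\begin{lem}\label{lem:duality}
Let $X$ be a smooth proper adic space over $C$, of pure dimension $N$. Let $Y\subset X$ be closed and stable under generalization, and assume that $H^j(Y)=0$ for $j>2N-c$. Then the restriction map
\[
H^t(X)\to H^t(X\smallsetminus Y)
\]
is bijective for $t\le c-2$ and injective for $t=c-1$. Equivalently, the cohomology of the pair $(X,X\smallsetminus Y)$ vanishes in degrees less than $c$.
\end{lem}

\begin{proof}
The map $H_c^j(X\smallsetminus Y)\to H^j(X)$ is bijective for $j\ge2N-c+2$ and surjective for $j=2N-c+1$. The space $X\smallsetminus Y$ is smooth and partially proper. Apply Poincar\'e duality (\cite{Be}, \S7.3, or \cite{Hu}, \S7.5).
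\end{proof}

\subsection{Unions of charts}

For a Zariski open subset $O\subset\Fl$, with $\iota:\pi^{-1}(O)\hookrightarrow X_\infty$, we put
\[
H_c^j[O]=H^j(X_\infty,\iota_!\Lambda).
\]
If $L=\Fl\smallsetminus O$, there is an exact sequence
\begin{equation}\label{eq:excision}
H_c^j[O]\to H^j(X_\infty)\to H^j(\pi^{-1}(L)).
\end{equation}

\begin{prop}\label{prop:lefschetz}
If $O$ is a union of $e+1$ charts, then $H_c^j[O]=0$ for $j<N-e$.
\end{prop}

\begin{proof}
The sheaf $\iota_!\Lambda$ has a Mayer--Vietoris resolution, in degrees $-e,\dots,0$, by sums of the corresponding sheaves for intersections of the charts. It is therefore enough to show that $H^j_c[O]=0$ for $j<N$ when $O$ is an intersection of charts.

The set $Z=\pi^{-1}(\Fl\smallsetminus O)$ is quasi-compact, and is the intersection of its quasi-compact open neighborhoods. By continuity of \'etale cohomology, $H^j_c[O]$ is the direct limit of the cohomology groups of the pairs $(X_K,U)$, where $U\subset X_K$ is a quasi-compact open set containing the image of $Z$. Fix such a pair. The complement of the preimage of $U$ in $X_\infty$ is quasi-compact, so it lies in one of the sets $A_t$ of Proposition \ref{prop:affinoid}. After shrinking $K_p$, this $A_t$ is the preimage of an affinoid $A\subset X_K$. The closure $\overline A$ does not meet the image of $Z$. Hence there is a quasi-compact open set $U'$ containing this image, with
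\[
U'\subset X_K\smallsetminus\overline A\subset U.
\]
Now $H^t(\overline A)=H^t(A)$, and this group vanishes for $t>N$ by Artin vanishing for affinoids (\cite{Ha}, and \cite{B-M}, Theorem 7.3). By Lemma \ref{lem:duality}, the pair $(X_K,X_K\smallsetminus\overline A)$ has no cohomology in degrees $j<N$. The transition map from $(X_K,U)$ to $(X_K,U')$ is thus zero in these degrees.
\end{proof}

\subsection{Counting the charts}

Let $R_0\subset R_1\subset V_w$ be $\Q_p$-subspaces, and put
\[
O(R_0,R_1)=\{y\in\Fl\mid H_y\cap R_{0,C}=0,\ \ H_y+R_{1,C}=V_{w,C}\}.
\]
Sending $y$ to the image of $H_y\cap R_{1,C}$ in $(R_1/R_0)_C$ defines a morphism $\phi$ from $O(R_0,R_1)$ to a Grassmannian of $(R_1/R_0)_C$.

\begin{cor}\label{cor:lefschetz}
If the image of $\phi$ has dimension at most $e$, then $H_c^j[O(R_0,R_1)]=0$ for $j<N-e$.
\end{cor}

\begin{proof}
If $R_0\subset R\subset R_1$, then $y$ lies in $\Fl_R$ if and only if $y\in O(R_0,R_1)$ and $\phi(y)$ is a complement to $(R/R_0)_C$. The $\Q_p$-points of a Grassmannian are Zariski dense, so any finite number of subspaces of $(R_1/R_0)_C$ of the same dimension have a common $\Q_p$-rational complement. Start with the closure of the image of $\phi$. Choose a point on each irreducible component, and a common complement $R/R_0$ to these points. The subspaces to which $R/R_0$ is not a complement form a closed subset of smaller dimension. After $e+1$ such steps nothing is left. Thus $O(R_0,R_1)$ is a union of $e+1$ charts, and Proposition \ref{prop:lefschetz} applies.
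\end{proof}

\section{Unipotent elements which act trivially}\label{sec:unipotent}

\subsection{A criterion}

Assume that $m\ge2$, so that $G^{\der}(\Q_p)$ is isotropic.

\begin{lem}\label{lem:criterion}
Let $\nu\neq0$ be an endomorphism of $\cE_0$ with $\nu^2=0$, and let $L\subset\Fl$ be a closed subvariety. Assume the following.

(a) For every geometric point $y$ of $L$ we have $\nu(W_y)=0$, and $\nu$ induces $0$ on the graded pieces of the Harder--Narasimhan filtration of $\cE_y$.

(b) $H_c^i[\Fl\smallsetminus L]=0$.

Then $G^{\der}(\Q_p)$ acts trivially on $H^i(X_\infty)$.
\end{lem}

\begin{proof}
The unipotent element $u=1+\nu$ of $G^{\der}(\Q_p)$ acts as the identity on $L$. By Proposition \ref{prop:fibers}(ii) it acts as the identity on the sheaves $R^j\pi_*\Lambda|_L$. It therefore acts trivially on the second page of the Leray spectral sequence
\[
H^t(L,R^j\pi_*\Lambda|_L)\Rightarrow H^{t+j}(\pi^{-1}(L)),
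\]
and $(u-1)^{i+1}$ kills $H^i(\pi^{-1}(L))$. By (b) and (\ref{eq:excision}) it kills $H^i(X_\infty)$. We conclude by Lemma \ref{lem:trivial}.
\end{proof}

\subsection{Ball quotients at a ramified prime}

\begin{prop}\label{prop:ramified}
Assume that $s=1$ and $m\ge2$. Then $G^{\der}(\Q_p)$ acts trivially on $H^i(X_\infty)$ for $i<d=n/m$.
\end{prop}

\begin{proof}
Write $\cE_0=\cS\oplus\cT$, with $\cS$ stable of rank $d$, and let $\lambda$ be the slope of $\cE_0$. Let $V_1\subset V_w$ be the submodule corresponding to $\cS$. Let $L\simeq\mathbb{P}^{d-1}$ be the linear subspace of $\Fl\simeq\mathbb{P}^{n-1}$ consisting of the lines $W_y$ in $\cS(\infty)/\cS$. Its complement is $O(V_1,V_w)$, and $\phi$ is the projection from $L$ onto $\mathbb{P}^{n-d-1}$. As $N=n-1$, Corollary \ref{cor:lefschetz} gives condition (b) for $i<d$.

Take for $\nu$ the composite $\cE_0\to\cT\to\cS\to\cE_0$, where the middle arrow is any non-zero map. For $y\in L$ we have $\nu(W_y)=0$ and $\cE_y=\cS_y\oplus\cT$, where $\cS_y$ contains $\cS$ with colength $1$. We claim that all the slopes of $\cS_y$ are larger than $\lambda$. If not, $\cS_y$ has a non-zero semistable quotient of slope at most $\lambda$. The map to it from $\cS$ is generically surjective. As $\cS$ is stable of slope $\lambda$, this map is injective. The quotient then has rank $d$ and equals $\cS_y$, whose slope is $\lambda+1/d$. This contradiction proves the claim, and Lemma \ref{lem:slopes}(ii) gives condition (a).
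\end{proof}

\subsection{Arbitrary signature at a split prime}

The next statement is a torsion version of the vanishing theorem below the real rank (\cite{B-W}, Chapter V).

\begin{prop}\label{prop:split}
Assume that $n\ge4$ and $B_w\simeq M_n(\Q_p)$. Then $G^{\der}(\Q_p)$ acts trivially on $H^i(X_\infty)$ for $i<\min(s,n-s)$.
\end{prop}

\begin{proof}
We may take $\cE_0=\Q_p^n\otimes\mathcal{O}$, and regard $W_y$ as a subspace of $C^n$. Choose a line $P_1$ and a hyperplane $P_2$ in $\Q_p^n$ with $P_1\subset P_2$. Let $V_1\subset V_2\subset V_w$ be the corresponding submodules, and put
\[
L=\{y\mid P_{1,C}\subset W_y\subset P_{2,C}\}.
\]
The complement of $L$ is the union of $O_1=O(V_1,V_w)$ and $O_2=O(0,V_2)$, and $O_1\cap O_2=O(V_1,V_2)$. For these three open sets the images of $\phi$ lie in copies of the Grassmannians $\Gr(s,n-1)$, $\Gr(s-1,n-1)$ and $\Gr(s-1,n-2)$. Their dimensions are
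\[
N-s,\qquad N-(n-s),\qquad N-(n-1).
\]
Since $n\ge4$ and $i<\min(s,n-s)$, we have $i+1<n-1$. By Corollary \ref{cor:lefschetz}, both ends of the exact sequence
\[
H_c^i[O_1]\oplus H^i_c[O_2]\to H_c^i[O_1\cup O_2]\to H_c^{i+1}[O_1\cap O_2]
\]
vanish. This is condition (b).

Let $\nu$ be an endomorphism of $\Q_p^n$ with kernel $P_2$ and image $P_1$. For $y\in L$ we have $\nu(W_y)=0$, and on $\cE_y$ the map $\nu$ factors as
\[
\cE_y\to(\Q_p^n/P_2)\otimes\mathcal{O}\to P_1\otimes\mathcal{O}(\infty)\to\cE_y.
\]
The first arrow exists because $W_y\subset P_{2,C}$, and the last because $P_{1,C}\subset W_y$. The two line bundles in the middle have slopes $0$ and $1$, so Lemma \ref{lem:slopes}(ii) gives condition (a).
\end{proof}

\section{Comparison with the definite unitary group}\label{sec:basic}

In this section the signature is arbitrary. We have $m=\gcd(\deg\cE_0,n)$, and we put
\[
m'=\gcd(\deg\cE_1,n),\qquad i_0=\min(2m-2,\ m'-2).
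\]
We assume that $i_0\ge0$.

\subsection{Removing the non-basic strata}

\begin{prop}\label{prop:purity}
(i) The map $H^t(X_K)\to H^t(X_K^{\bs})$ is bijective for $t\le m'-2$.

(ii) The map $H^t(\Fl')\to H^t(\Omega)$ is bijective for $t\le2m-2$. In this range $H^t(\Omega)$ is finite and $J$ acts trivially on it. Moreover $H^0(\Omega)=\Lambda$.
\end{prop}

\begin{proof}
(i) By Lemma \ref{lem:slopes}(i), the complement of $\Fl^{\bs}$ is the set $\Fl_{m'}$ of \S\ref{sss:newton}. Consider the spectral sequence
\[
H^t(\Fl_{m'},R^j\pi_*\Lambda)\Rightarrow H^{t+j}(\pi^{-1}(\Fl_{m'})).
\]
Fix $j$ and let $c=\max(j,m')$. By Proposition \ref{prop:fibers}(i), the sheaf on the left is supported on $\Fl_c$. By (\ref{eq:cd}), a non-zero term satisfies
\[
t+j\le2(N-c)+j\le2N-m'.
\]
Thus $\pi^{-1}(\Fl_{m'})$ has no cohomology above degree $2N-m'$. Taking invariants under the pro-$p$ group $K_p$, the same holds for $X_K\smallsetminus X_K^{\bs}$. Now apply Lemma \ref{lem:duality}.

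(ii) The space $\Fl'$ is the Grassmannian of \S\ref{sss:newton} for the bundle $\cE_1(-\infty)$, with $n-s$ in place of $s$. The modified bundles have the degree of $\cE_0$, so the complement of $\Omega$ is $\Fl'_m$. By (\ref{eq:cd}), Lemma \ref{lem:duality} applies with $c=2m$. The group $J$ acts on $\Fl'$ through a connected algebraic group, hence trivially on $H^t(\Fl')$.
\end{proof}

\subsection{Two spectral sequences}

Put $\Xi=I(\A_f^p)/K^p$, a discrete set, and
\[
\cA^j=H^j(I(\Q),\mathrm{Map}(\Xi,\Lambda)).
\]
These groups depend only on $I$, $K^p$ and $\Lambda$. Let $\mathcal{C}^j$ be the $I(\Q)$-equivariant \'etale cohomology of $\Omega\times\Xi$ in degree $j$, where $I(\Q)$ is regarded as a discrete group. There is a spectral sequence
\begin{equation}\label{eq:ss1}
H^j\bigl(I(\Q),\mathrm{Map}(\Xi,H^t(\Omega))\bigr)\Rightarrow\mathcal{C}^{j+t}.
\end{equation}
By Proposition \ref{prop:purity}(ii), its terms with $t\le2m-2$ are the groups $\cA^j\otimes H^t(\Omega)$.

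We may also compute $\mathcal{C}^j$ from the equivariant \'etale cover $\mathcal{M}_{K_p}\times\Xi\to\Omega\times\Xi$. The $(j+1)$-fold fiber product of $\mathcal{M}_{K_p}$ over $\Omega$ is
\[
\mathcal{M}_\infty\times^{G(\Q_p)}(G(\Q_p)/K_p)^{j+1}=\coprod_\sigma\mathcal{M}_{K_\sigma}.
\]
Here $\sigma$ runs over representatives for the $G(\Q_p)$-orbits in $(G(\Q_p)/K_p)^{j+1}$, and $K_\sigma$ is the stabilizer of $\sigma$. We choose the representatives so that $K_\sigma\subset K_p$. By (\ref{eq:uniformization}), the \v{C}ech spectral sequence reads
\begin{equation}\label{eq:ss2}
E_1^{j,t}=\prod_\sigma H^t(X^{\bs}_{K^pK_\sigma})\Rightarrow\mathcal{C}^{j+t}.
\end{equation}
For $t\le m'-2$, Proposition \ref{prop:purity}(i) identifies $E_1^{j,t}$ with the group of $G(\Q_p)$-equivariant maps from $(G(\Q_p)/K_p)^{j+1}$ to $H^t(X_\infty)$, with the usual simplicial differential. In particular
\begin{equation}\label{eq:edge}
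E_2^{0,t}=H^t(X_\infty)^{G(\Q_p)}\qquad(t\le m'-2).
\end{equation}

\subsection{The action at a second prime}

Let $q$ be a prime different from $p$ and $\ell$. By a \emph{$q$-pair} $(K^p,Q)$ we mean a small level $K^p=K^{pq}K_q$, with $K_q$ a pro-$q$ group, together with an open pro-$q$ subgroup $Q\subset G^{\der}(\Q_q)$ which normalizes $K_q$. The group $Q$ acts on $X_\infty$, on $\Xi$, and on both spectral sequences, through the finite $q$-group $Q/(Q\cap K_q)$. Its action commutes with those of $G(\Q_p)$ and $I(\Q)$.

Every $\Lambda$-linear representation $M$ of this finite group splits canonically as $M^Q\oplus M^\sharp$. The functor $M\mapsto M^\sharp$ is exact and commutes with products, and $M^\sharp=0$ if and only if $Q$ acts trivially.

\begin{prop}\label{prop:transfer}
Fix a $q$-pair, and let $i\le i_0$.

(i) If $H^t(X_\infty)^\sharp=0$ for all $t\le i$, then $(\cA^t)^\sharp=0$ for all $t\le i$.

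(ii) Assume that $(\cA^t)^\sharp=0$ for all $t\le i$, and that $H^t(X_\infty)^\sharp=0$ for all $t<i$. Then $H^i(X_\infty)^\sharp$ contains no non-zero vector fixed by $G(\Q_p)$.
\end{prop}

\begin{proof}
We apply the functor $\sharp$ to both spectral sequences.

(i) The rows $t\le i$ of (\ref{eq:ss2}) become zero, so $(\mathcal{C}^t)^\sharp=0$ for $t\le i$. Suppose that $j\le i$ is minimal with $(\cA^j)^\sharp\neq0$. In (\ref{eq:ss1}), the differentials which arrive at $(j,0)$ start at $(j-t-1,t)$ with $1\le t<j$, and these terms are zero. Thus $(\cA^j)^\sharp$ injects into $(\mathcal{C}^j)^\sharp$, a contradiction.

(ii) By (\ref{eq:ss1}) we have $(\mathcal{C}^i)^\sharp=0$. The rows $t<i$ of (\ref{eq:ss2}) become zero, so $(E_2^{0,i})^\sharp=(\mathcal{C}^i)^\sharp$. We conclude by (\ref{eq:edge}).
\end{proof}

\section{The cohomology of the ball quotients}\label{sec:main}

\subsection{An auxiliary Shimura variety}

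From now on $G$ has signature $(1,n-1)$. Let $p$ be an odd prime which splits in $E$, and let $a/n$ be the invariant of $B$ at one of the places above $p$. The invariant at the other place is $-a/n$. By (\ref{eq:degree}) we may therefore choose the embedding $\overline{\Q}\subset C$ so that
\[
\deg\cE_0\equiv a,\qquad\deg\cE_1\equiv a+1\pmod n.
\]
Then $m=\gcd(a,n)$ and $m'=\gcd(a+1,n)$.

\begin{lem}\label{lem:auxiliary}
Assume that $m\ge3$ and $m'\ge2$. There are data as in \S\ref{sss:data}, with division algebra $\widetilde B$ of degree $n$, group $\widetilde G$ and signature $(s,n-s)$, with the following properties.

(i) At every finite prime other than $p$, the algebras with involution which define $G$ and $\widetilde G$ are isomorphic.

(ii) For the chosen embedding $\overline{\Q}\subset C$, the integers $m$ and $m'$ attached to $\widetilde G$ in \S\ref{sec:basic} are the same as for $G$, and the group $\widetilde I$ is isomorphic to $I$ over $\Q$.

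(iii) $\min(s,n-s)\ge m'-1$.
\end{lem}

\begin{proof}
Define $s$ by $0\le s<n$ and $s\equiv2a+1\pmod n$. Then
\[
s\equiv1\pmod m,\qquad s\equiv-1\pmod{m'}.
\]
Thus $s\ge m'-1>0$. Since $m\ge3$, the first congruence shows that $n-s\neq1$, and the second then gives $n-s\ge m'+1$. This proves (iii).

Modify the local classes of $(\End_B(V),\dagger)$ at two places. At $p$, change the sign of the invariants. At infinity, replace the signature by $(s,n-s)$. If $n$ is even then $s$ is odd, so neither parity changes. By \S\ref{sss:hasse} the new collection is global. The new algebra has the same local indices as the old one, so it is again a division algebra. This gives data satisfying (i), with $\inv_w(\widetilde B)=-\inv_w(B)$.

By (\ref{eq:degree}),
\[
\deg\widetilde\cE_0\equiv-a,\qquad\deg\widetilde\cE_1\equiv s-a\equiv a+1\pmod n.
\]
Hence $m$ and $m'$ are unchanged, and $\End(\widetilde\cE_1)\simeq\End(\cE_1)$. The algebras with involution which define $I$ and $\widetilde I$ are therefore isomorphic at $p$. They are isomorphic at the other finite primes by (i), and at infinity because both involutions are positive. By \S\ref{sss:hasse} they are isomorphic.
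\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $G$ have signature $(1,n-1)$. Let $p$ be an odd prime which splits in $E$, and let $a/n$ be the invariant of $B$ at one of the two places above $p$. Put $m=\gcd(a,n)$ and $m'=\gcd(a+1,n)$, and assume that $m\ge3$. Let $q\neq p$ be an odd prime which splits in $E$ and above which $B$ is split. Let $\Lambda$ be a finite abelian group of order prime to $pq$. Then for every compact open $K^q\subset G(\A_f^q)$ and every
\[
i\le i_0=\min(2m-2,\ m'-2),
\]
the group $G^{\der}(\Q_q)$ acts trivially on $\varinjlim_{K_q}H^i(Sh_{K^qK_q},\Lambda)$.
\end{thm}

\begin{proof}
We may assume that $m'\ge2$. The integers $m$ and $m'$ are coprime, so $m'$ divides $d=n/m$. In particular $n\ge6$ and $i_0<d$. Let $\widetilde G$ be as in Lemma \ref{lem:auxiliary}, and identify
\[
G(\A_f^p)\simeq I(\A_f^p)\simeq\widetilde I(\A_f^p)\simeq\widetilde G(\A_f^p).
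\]
We consider only $q$-pairs $(K^p,Q)$ in which $K^p$ is small for both $G$ and $\widetilde G$. In the first two steps $\Lambda$ is a finite field, of characteristic $\ell\neq p,q$.

\medskip
\textbf{Step 1.} \emph{For every $q$-pair, $(\cA^t)^\sharp=0$ for all $t\le i_0$.}

By Lemma \ref{lem:auxiliary}(iii) we have $i_0<\min(s,n-s)$. Apply Proposition \ref{prop:split} to $\widetilde G$, with the prime $q$ in the role of $p$. Since $K_q$ is pro-$q$, cohomology at level $K_q$ injects into cohomology at infinite level at $q$. Thus $Q$ acts trivially on $H^t(\widetilde{Sh}_{K^pK_p},\Lambda)$, for $t\le i_0$ and all sufficiently small $K_p\subset\widetilde G(\Q_p)$. Passing to the limit over $K_p$, we see that the hypothesis of Proposition \ref{prop:transfer}(i) holds for $\widetilde G$ at the prime $p$. Its conclusion is our claim, because the groups $\cA^t$ are the same for $G$ and for $\widetilde G$.

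\medskip
\textbf{Step 2.} \emph{For every $q$-pair, $H^i(X_\infty)^\sharp=0$ for all $i\le i_0$.} Here $X_\infty$ is the tower of $G$ at $p$.

Suppose not, and choose a counterexample with $i$ minimal among all $q$-pairs and all finite fields $\Lambda$ of characteristic $\ell$. Put $M=H^i(X_\infty)^\sharp$. Since $i<d$, Proposition \ref{prop:ramified} shows that $G(\Q_p)$ acts on $M$ through its abelian quotient $T(\Q_p)$. For some $K_p$ the finite group $M^{K_p}$ is non-zero, and it is stable under $T(\Q_p)$. After enlarging $\Lambda$ we find a class $0\neq\alpha\in M$ on which $G(\Q_p)$ acts by a character $\chi_p$.

Extend $\chi_p$ to a character $\chi$ as in Lemma \ref{lem:character}, and enlarge $\Lambda$ so that it contains the values of $\chi$. Regard $\chi$ as a character of $G(\A_f)$, and replace $K^{pq}$ and $K_q$ by their intersections with $\ker\chi$. This gives another $q$-pair with the same $Q$. The new level has index prime to $\ell$ in the old one, so the pull-back of $\alpha$ is non-zero.

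The function $f(x,g)=\chi(g)$ on the tower $\varprojlim Sh_K(\mathbb{C})$ is locally constant and nowhere zero. It defines a unit in $H^0(X_\infty)$ at the new level, on which $Q$ acts trivially and $G(\Q_p)$ acts by $\chi_p$. Then $f^{-1}\alpha$ is a non-zero class in $H^i(X_\infty)^\sharp$ which is fixed by $G(\Q_p)$. By Step 1 and the minimality of $i$, this contradicts Proposition \ref{prop:transfer}(ii).

\medskip
\textbf{Step 3.} \emph{General levels and coefficients.}

Put $\mathbf{H}^i(\Lambda)=\varinjlim_KH^i(Sh_K,\Lambda)$, the limit being over all levels. For a fixed $Q$, the groups $K^p$ which form a $q$-pair with $Q$ are cofinal. By Step 2, $Q$ acts trivially on $\mathbf{H}^i(\mathbb{F}_\ell)$ for $i\le i_0$. By Lemma \ref{lem:trivial} so does $G^{\der}(\Q_q)$. The same lemma and induction on the order of $\Lambda$ extend this to every finite abelian group $\Lambda$ of order prime to $pq$. Finally, the Hochschild--Serre spectral sequence
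\[
H^j_{\mathrm{cont}}(K^q,\mathbf{H}^t(\Lambda))\Rightarrow\varinjlim_{K_q}H^{j+t}(Sh_{K^qK_q},\Lambda)
\]
is $G(\Q_q)$-equivariant. In degrees at most $i_0$ its abutment is a successive extension of trivial $G^{\der}(\Q_q)$-modules, and Lemma \ref{lem:trivial} applies once more.
\end{proof}

\subsection{Hecke eigenvalues}

Let $K$ be neat and let $\ell$ be a prime. Call an odd prime $q\neq\ell$ \emph{good} if it splits in $E$, if $B$ is split above it, and if $K=K^qK_q$ with $K_q$ maximal compact. A choice of a place of $E$ above $q$ identifies $G(\Q_q)$ with $GL_n(\Q_q)\times\Q_q^\times$, and $K_q$ with $GL_n(\Z_q)\times\Z_q^\times$. Let $T_{q,j}$ be the Hecke operator of the element $g_j=(\mathrm{diag}(q,\dots,q,1,\dots,1),1)$, in which $q$ occurs $j$ times. A system of eigenvalues $t_{q,j}\in\Fbar$ for these operators is \emph{Eisenstein} if for every good $q$ there is a $c_q\in\Fbar^\times$ such that
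\begin{equation}\label{eq:eisenstein}
\sum_{j=0}^n(-1)^jq^{j(j-1)/2}t_{q,j}\,x^{n-j}=\prod_{j=0}^{n-1}(x-c_qq^j).
\end{equation}

\begin{cor}\label{cor:hecke}
Let $G$, $p$ and $i_0$ be as in Theorem \ref{thm:main}, and let $\ell\neq p$. Then every system of Hecke eigenvalues in $H^i(Sh_K,\Fbar)$, $i\le i_0$, is Eisenstein.
\end{cor}

\begin{proof}
We may assume that $m'\ge2$. Then $B$ is ramified above $p$, so a good prime $q$ is different from $p$. Put $M^t=\varinjlim_{K'_q}H^t(Sh_{K^qK'_q},\Fbar)$. There is a Hecke-equivariant spectral sequence
\[
H^r_{\mathrm{cont}}(K_q,M^t)\Rightarrow H^{r+t}(Sh_K,\Fbar).
\]
For $t\le i_0$ the group $G(\Q_q)$ acts on $M^t$ through $T(\Q_q)$. In computing the left side we may replace $M^t$ by its invariants under the first congruence subgroup of $K_q$. These form a finite-dimensional representation of $T(\Q_q)$, which is a successive extension of characters $\psi$. It is thus enough to compute the action of $T_{q,j}$ on $H^r_{\mathrm{cont}}(K_q,\psi)$.

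Let $P=K_q\cap g_jK_qg_j^{-1}$, and let $P_0$ be the centralizer of $g_j$ in $K_q$. The operator $T_{q,j}$ is the composite of the map $H^r_{\mathrm{cont}}(K_q,\psi)\to H^r_{\mathrm{cont}}(P,\psi)$ induced by $g_j$ with corestriction. On $P_0$ the first map agrees with $\psi(g_j)$ times restriction. Since $P$ is the product of $P_0$ and a normal pro-$q$ subgroup, restriction from $P$ to $P_0$ is injective, so they agree on $P$. Therefore $T_{q,j}$ acts by the scalar
\[
\psi(g_j)\,[K_q:P]=c_q^j\binom{n}{j}_q,\qquad c_q=\psi(g_1).
\]
The $q$-binomial theorem gives (\ref{eq:eisenstein}).
\end{proof}

\begin{cor}\label{cor:examples}
Let $m\ge3$ and $n=m(2m+1)$. For every $E$ there are data as in \S\ref{sss:data}, of signature $(1,n-1)$, such that every system of Hecke eigenvalues in $H^i(Sh_K,\Fbar)$ is Eisenstein, for every neat $K$, every prime $\ell$ and every $i\le2m-2$.
\end{cor}

\begin{proof}
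Choose three odd primes $p_1,p_2,p_3$ which split in $E$, and places $w_1,w_2,w_3$ above them. Let $B$ have invariant $2/(2m+1)$ at $w_1$ and $w_2$, invariant $1/n$ at $w_3$, the opposite invariants at the conjugate places, and invariant $0$ elsewhere. It is a division algebra of degree $n$. By \S\ref{sss:hasse} it is part of data of signature $(1,n-1)$; when $n$ is even, the parity condition is met by choosing the local class at one inert prime.

At $p_1$ and at $p_2$ we may take $a=2m$. Then $\gcd(a,n)=m$ and $\gcd(a+1,n)=2m+1$, so $i_0=2m-2$. Given $\ell$, apply Corollary \ref{cor:hecke} with one of the two primes $p_1,p_2$ which is different from $\ell$.
\end{proof}

\begin{thebibliography}{AHTW}

\bibitem[AHTW]{AHTW} L. A'Campo, B. Hevesi, J. A. Thorne, D. Whitmore: \emph{Local-global compatibility of automorphic Galois representations over CM fields at $p$}, arXiv:2607.11763.

\bibitem[Be]{Be} V. Berkovich: \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993).

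\bibitem[B-M]{B-M} B. Bhatt, A. Mathew: \emph{The arc-topology}, Duke Math. J. \textbf{170} (2021).

\bibitem[B-W]{B-W} A. Borel, N. Wallach: \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[Bo]{Bo} P. Boyer: \emph{Sur la torsion dans la cohomologie des vari\'et\'es de Shimura de Kottwitz--Harris--Taylor}, J. Inst. Math. Jussieu \textbf{18} (2019).

\bibitem[C-E]{C-E} F. Calegari, M. Emerton: \emph{Homological stability for completed homology}, Math. Ann. \textbf{364} (2016).

\bibitem[CGJ]{CGJ} A. Caraiani, D. Gulotta, C. Johansson: \emph{Vanishing theorems for Shimura varieties at unipotent level}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[CHZ]{CHZ} A. Caraiani, L. Hamann, M. Zhang: \emph{Intersection cohomology of Igusa stacks}, arXiv:2607.25889.

\bibitem[C-S]{C-S} A. Caraiani, P. Scholze: \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. \textbf{186} (2017).

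\bibitem[CFS]{CFS} M. Chen, L. Fargues, X. Shen: \emph{On the structure of some $p$-adic period domains}, Camb. J. Math. \textbf{9} (2021).

\bibitem[Ch]{Ch} C. Chevalley: \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951).

\bibitem[Cl1]{Cl1} L. Clozel: \emph{Repr\'esentations galoisiennes associ\'ees aux repr\'esentations automorphes autoduales de $GL(n)$}, Publ. Math. IH\'ES \textbf{73} (1991).

\bibitem[Cl2]{Cl2} L. Clozel: \emph{On the cohomology of Kottwitz's arithmetic varieties}, Duke Math. J. \textbf{72} (1993).

\bibitem[DHKZ]{DHKZ} P. Daniels, P. van Hoften, D. Kim, M. Zhang: \emph{Igusa stacks and the cohomology of Shimura varieties}, arXiv:2408.01348.

\bibitem[E-G]{E-G} M. Emerton, T. Gee: \emph{$p$-adic Hodge-theoretic properties of \'etale cohomology with mod $p$ coefficients, and the cohomology of Shimura varieties}, Algebra Number Theory \textbf{9} (2015).

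\bibitem[F-S]{F-S} L. Fargues, P. Scholze: \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[H-L]{H-L} L. Hamann, S. Y. Lee: \emph{Torsion vanishing for some Shimura varieties}, arXiv:2309.08705.

\bibitem[Ha]{Ha} D. Hansen: \emph{Vanishing and comparison theorems in rigid analytic geometry}, Compos. Math. \textbf{156} (2020).

\bibitem[vH-S]{vH-S} P. van Hoften, J. Sempliner: \emph{A geometric Jacquet--Langlands correspondence for Shimura varieties}, arXiv:2609.08549.

\bibitem[Hu]{Hu} R. Huber: \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem[Ka]{Ka} D. Kazhdan: \emph{Some applications of the Weil representation}, J. Analyse Math. \textbf{32} (1977).

\bibitem[Kos]{Kos} T. Koshikawa: \emph{On the generic part of the cohomology of local and global Shimura varieties}, arXiv:2106.10602.

\bibitem[Ko1]{Ko1} R. Kottwitz: \emph{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986).

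\bibitem[Ko2]{Ko2} R. Kottwitz: \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem[Ko3]{Ko3} R. Kottwitz: \emph{On the $\lambda$-adic representations associated to some simple Shimura varieties}, Invent. Math. \textbf{108} (1992).

\bibitem[L-S]{L-S} K.-W. Lan, J. Suh: \emph{Vanishing theorems for torsion automorphic sheaves on compact PEL-type Shimura varieties}, Duke Math. J. \textbf{161} (2012).

\bibitem[P-R]{P-R} V. Platonov, A. Rapinchuk: \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[R-Z]{R-Z} M. Rapoport, Th. Zink: \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies \textbf{141}, Princeton, 1996.

\bibitem[Sc1]{Sc1} P. Scholze: \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015).

\bibitem[Sc2]{Sc2} P. Scholze: \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

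\bibitem[S-W]{S-W} P. Scholze, J. Weinstein: \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies \textbf{207}, Princeton, 2020.

\bibitem[X-Z]{X-Z} L. Xiao, X. Zhu: \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.

\end{thebibliography}

\end{document}
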